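# The stability threshold of every K-semistable Fano threefold in family 3.11

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the δ-invariant of every smooth Fano threefold in the Mori–Mukai family 3.11 and of every K-semistable degeneration of such a threefold. It takes exactly three values: $28/27$, $224/219$ and $64/63$. We also determine all valuations that compute it.

## 1. Introduction

We work over $\mathbb C$. Let $C\subset\mathbb P^3$ be a complete intersection of two quadrics and let $p\in C$. Call $(C,p)$ *stable* if both of the following hold.

- The curve $C$ is integral with at most nodes, or is the union of a twisted cubic and a line meeting in two nodes.
- The point $p$ is a smooth point of $C$ lying on no line contained in $C$.

Let $X(C,p)$ be the blow-up of $\mathrm{Bl}_p\mathbb P^3$ along the strict transform of $C$. It is a Fano threefold of degree 28, with one ordinary double point over each node of $C$. The threefolds with $C$ smooth form family 3.11.

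The stability threshold [FO, BJ] is
$$\delta(X)=\inf_v A_X(v)/S_X(v).$$
Here $A_X$ is the log discrepancy and $S_X$ is the expected vanishing order of $-K_X$. All valuations in this paper are nontrivial and have finite log discrepancy. Restricting to valuations whose centre contains a point $P$ gives the local invariant $\delta_P(X)$. The variety $X$ is K-stable if and only if $\delta(X)>1$ [BJ, LXZ].

### Previous results

Fujita [F] proved that one smooth member of family 3.11 is K-stable, and hence so is a general member. He also estimated $\delta_P$ at many, but not all, points. In particular, he proved $\delta_q=64/63$ when $C$ is smooth and $p$ is a hyperflex; the point $q$ and hyperflexes are defined below.

The best result so far is due to Cheltsov, Kaloghiros, Śmiech and Zhao [CKSZ, Theorems 1.1 and 1.2]:

> The varieties in the K-moduli stack of family 3.11 are exactly the $X(C,p)$ with $(C,p)$ stable, and all of them are K-stable.

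They use the moduli continuity method, which gives the inequality $\delta>1$ but not the value of $\delta$. To my knowledge, $\delta(X)$ was not known for any member of the family.

### New results

Call $p$ a *hyperflex* if some plane has contact of order 4 with $C$ at $p$. Choose affine linear coordinates at $p$ whose orders of vanishing on $C$ are $(1,2,4)$ if $p$ is a hyperflex, and $(1,2,3)$ otherwise. Let $v_p$ be the monomial valuation with these weights. Its centre on $X(C,p)$ is a point, denoted $q$.

**Theorem A.** *Let $(C,p)$ be stable and $X=X(C,p)$. Then*
$$
\delta(X)=\begin{cases}
28/27&\text{if $C$ is smooth and $p$ is not a hyperflex,}\\
224/219&\text{if $C$ is singular and $p$ is not a hyperflex,}\\
64/63&\text{if $p$ is a hyperflex.}
\end{cases}
$$
*In the first and third cases, $v_p$ is the only valuation computing $\delta(X)$, up to scaling. In the second case, the valuations computing $\delta(X)$ are, up to scaling, exactly those given by blowing up a singular point of $X$.*

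By the classification in [CKSZ], this determines $\delta$ on the whole K-moduli space. In particular, every K-semistable member satisfies
$$A_X-S_X\ge \tfrac1{64}A_X,$$
and the constant is optimal. Theorem A follows at once from its local version.

**Theorem B.** *Let $(C,p)$ be stable and $X=X(C,p)$.*

1. *We have $\delta_q(X)=64/63$ if $p$ is a hyperflex, and $\delta_q(X)=28/27$ otherwise. Up to scaling, only $v_p$ computes it.*
2. *If $P$ is a singular point of $X$, then $\delta_P(X)=224/219$. Up to scaling, only the blow-up of $P$ computes it.*
3. *At every other point, $\delta_P(X)\ge 896/863>28/27$.*

### Method

We use the adjunction method of Abban and Zhuang [AZ], with two additions.

First, we replace Zariski decompositions by explicit sections and a dimension count. The resulting estimates also hold for very degenerate curves $C$.

Second, at each point not covered by these estimates, we degenerate $X$ to a threefold $X_0$ of the same form with a $\mathbb G_m$-action. The estimates for $X_0$ on a punctured neighbourhood of the fixed point then control $\delta_P(X)$.

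The flags in §4.1 and §4.2, and the blow-ups of smooth points in §5, come from [F]. The proofs of Theorems A and B do not rely on the results of [F] or [CKSZ].

## 2. A hypersurface model

We always use coordinates $[x:y:z:w]$ with $p=[0:0:0:1]$. The toric variety $V=\mathrm{Bl}_p\mathbb P^3$ has Cox coordinates $x,y,z,w,e$, and maps to $\mathbb P^3$ by $[ex:ey:ez:w]$.

Let $\Pi$ be the space of quadratic forms vanishing at $p$. Its elements are $w\ell+g$, where $\ell$ and $g$ are forms in $x,y,z$. We identify them with the sections $w\ell+eg$ of $-\frac12K_V$. Put
$$Y=\mathbb P^1_{s,t}\times V,\qquad L=-\tfrac12K_Y,\qquad L^4=28 .$$

A pencil $\Lambda=\langle Q_1,Q_2\rangle\subset\Pi$ is *admissible* if it contains an irreducible quadric that is smooth at $p$. For such a pencil, let $C\subset \mathbb P^3$ be the base curve and put
$$X=X_\Lambda=\{sQ_1+tQ_2=0\}\in|L| .$$
For $P\in X$, let $Q_P\in\Lambda$ be the quadric given by the $\mathbb P^1$-coordinate of $P$.

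The map $X\to V$ is the blow-up of the base curve of $\Lambda$ on $V$. With at most one exception, each fibre over this curve contains at most one singular point of $X$. Hence $X$ is a normal threefold, and $-K_X=L|_X$.

By vanishing on $Y$,
$$H^0(X,mL)=H^0(Y,mL)\big/(sQ_1+tQ_2)\,H^0(Y,(m-1)L).\tag{2.1}$$
The dimension $N_m=\frac{14}3m^3+O(m^2)$ of this space does not depend on $\Lambda$. Substituting $(s,t)=(Q_2,-Q_1)$ identifies it with
$$R_m=\Lambda^m\,\Pi^m\subset\mathbb C[x,y,z,w]_{4m}.$$
Here $\Pi^m$ consists of the forms of degree $2m$ that have degree at most $m$ in $w$. A local equation at $P$ for the divisor of $f\in R_m$ is $f/(QQ')^m$, with $Q\in\Lambda$ and $Q'\in\Pi$ general.

Write $Q_i=w\ell_i+g_i$ and define the nonzero cubic form $\Phi=\ell_1g_2-\ell_2g_1$. Then
$$\Phi=\ell_1Q_2-\ell_2Q_1,\qquad w\Phi=g_2Q_1-g_1Q_2. \tag{2.2}$$
The curve $\Sigma=\{\Phi=0\}\subset\mathbb P^2_{x,y,z}$ is independent of the choices made.

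Suppose that $p$ is a smooth point of $C$ lying on no line of $C$. Then the $2\times2$ matrix $(\ell_i,g_i)$ vanishes nowhere on $\mathbb P^2$, so projection from $p$ gives $C\cong\Sigma$. In this situation, define $q\in X$ by the tangent direction of $C$ at $p$ together with the unique quadric of $\Lambda$ containing the tangent line. We will see in §5 that this is the centre of $v_p$.

If $(C,p)$ is stable, then $C$ contains no plane curve of degree 2, so every quadric containing $C$ is irreducible. The pencil of these quadrics is admissible, $X_\Lambda=X(C,p)$, and $\Sigma$ has at most nodes.

## 3. Adjunction

A *system* $\mathcal V$ on a smooth variety $Z$ assigns to each $m\ge1$ a finite list of finite-dimensional spaces of sections of line bundles. For a valuation $v$, put
$$\sigma_m(\mathcal V;v)=\frac{24}{m^4}\max\sum_i v(f_i).$$
The maximum is over all choices of a basis in each space of the list, and the sum is over all the basis elements. It is attained by bases compatible with the filtration defined by $v$.

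For a set $T$ of closed points, put
$$\theta_T(\mathcal V)=\limsup_{m\to\infty}\ \sup_v\frac{\sigma_m(\mathcal V;v)}{A_Z(v)},$$
where the centre of $v$ must meet $T$.

For the system $R=(R_m)$ we have $\sigma_m(R;v)\to112\,S_X(v)$. So at a smooth point $P\in X$,
$$\delta_P(X)\ge112/\theta_P(R).$$

For a smooth prime divisor $B\subset Z$, let $\mathrm{gr}_B\mathcal V$ be the system on $B$ formed by all graded pieces of the filtration by $\mathrm{ord}_B$. Parts (a) and (b) of the next lemma are the argument of [AZ].

**Lemma 3.1.**

(a) *Suppose that $T\subset B$, that $\sigma_m(\mathcal V;\mathrm{ord}_B)\to b$, and that $\theta_T(\mathrm{gr}_B\mathcal V)\le c$. Then, uniformly for $v$ whose centre meets $T$,*
$$\sigma_m(\mathcal V;v)\le b\,v(B)+c\,(A_Z(v)-v(B))+o(1)A_Z(v).$$
*In particular, $\theta_T(\mathcal V)\le\max\{b,c\}$.*

(b) *Let $\mu\colon\tilde Z\to Z$ be the blow-up of a smooth centre of codimension two through $P$, with exceptional divisor $B$. If $\sigma_m(\mathcal V;\mathrm{ord}_B)\to b$, then*
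$$\theta_P(\mathcal V)\le\max\{b/2,\ \theta_{\mu^{-1}(P)}(\mathrm{gr}_B\,\mu^*\mathcal V)\}.$$

(c) *Let $\mathcal V'\subset\mathcal V$ be a system of subspaces of total codimension $O(m^2)$. Suppose that all nonzero sections in $\mathcal V$ have multiplicity $O(m)$, uniformly on $T$. Then $\theta_T(\mathcal V)\le\theta_T(\mathcal V')$.*

*Proof.* Any two filtrations of a vector space admit a common compatible basis [AZ, Lemma 3.1].

(a) Choose bases compatible with both $v$ and $\mathrm{ord}_B$. Write
$$24m^{-4}\sum_i\mathrm{div}(f_i)=\sigma_m(\mathcal V;\mathrm{ord}_B)\,B+D .$$
Then $D|_B$ is the divisor obtained in the same way from bases of $\mathrm{gr}_B\mathcal V$. Given $\varepsilon>0$, the pair $(B,D|_B/(c+\varepsilon))$ is therefore log canonical (lc) along $T$ for all large $m$, independently of $v$. By inversion of adjunction [K], so is $(Z,B+D/(c+\varepsilon))$. Thus $v(D)\le(c+\varepsilon)(A_Z(v)-v(B))$.

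(b) Apply (a) on $\tilde Z$ and use $A_Z(v)=2v(B)+(A_{\tilde Z}(v)-v(B))$.

(c) Choose bases compatible with both $v$ and $\mathcal V'$. For the $O(m^2)$ basis elements outside $\mathcal V'$, use $v(f)\le\mathrm{mult}_P(f)\,A_Z(v)$, where $P\in T$ lies in the centre of $v$. ∎

**Lemma 3.2.** *Let $Z$ be a smooth toric surface and let $G=\mathrm{div}(h)$ be an effective divisor. Suppose that each space in $\mathcal V$ has the form $h^kM$, where $M$ is spanned by the monomials in a convex polygon. Assume that the following limits exist:*

- $\kappa=\lim 24m^{-4}\sum k\dim M$;
- *for each toric curve $B$, the limit $b(B)$ of $24m^{-4}$ times the sum of the orders of all the monomials along $B$.*

*Let $P$ lie on a toric curve $B$. If $P$ is torus-fixed, let $B'$ be the other toric curve through $P$. Otherwise let $B'$ be any other toric curve meeting $B$. Then, uniformly in $P$ and in $v$ with centre containing $P$,*
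$$\sigma_m(\mathcal V;v)\le b(B)\,v(B)+b(B')(A_Z(v)-v(B))+\kappa\,v(G)+o(1)A_Z(v).\tag{3.1}$$
*If $G=nB+G'$ with $B\not\subset G'$, then*
$$\theta_P(\mathcal V)\le\max\{b(B)+n\kappa,\ b(B')+\kappa\,(G'\cdot B)_P\}.\tag{3.2}$$

*Proof.* Let $\xi$ be the toric coordinate on $B$ vanishing at $B\cap B'$. Each graded piece of $M$ along $B$ is spanned by consecutive powers $\xi^i,\dots,\xi^{i'}$. The maximal sum of the orders of a basis is $i+\dots+i'$ at $\xi=0$. At a point of the open orbit of $B$ it is $0+\dots+(i'-i)$, which is no larger.

Apply Lemma 3.1(a) to the spaces $M$ and add the contribution of $h$. This gives (3.1). Inversion of adjunction gives $v(G')\le(G'\cdot B)_P\,(A_Z(v)-v(B))$, and (3.2) follows. ∎

**The dimension count.** In §4 we exhibit explicit subspaces of graded pieces of $R_m$, of total dimension $\frac{14}3m^3+O(m^2)$. Their total codimension is therefore $O(m^2)$. All orders of vanishing, and all degrees of polynomials that occur, are $O(m)$. By Lemma 3.1(c), we may work with these subspaces in place of the full graded pieces.

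We usually divide degrees and exponents by $m$. The exponents then fill a region of volume $14/3$, and we write $\langle h\rangle$ for $24$ times the integral of a function $h$ over this region. Thus $\langle1\rangle=112$, and all the limits in Lemmas 3.1 and 3.2 are integrals of this kind. We write $a_+=\max\{a,0\}$.

## 4. Ordinary points

Let $\Lambda$ be admissible, let $P\in X_\Lambda$, and let $o\in\mathbb P^3$ be the image of $P$. Assume that

- $Q_P$ is irreducible;
- every component of $C$ has multiplicity at most 2;
- $(\mathbb P^2,\Sigma)$ is lc at the image of $P$ under $X\to V\to\mathbb P^2$.

Call $P$ *ordinary* if, in addition, one of the following holds.

1. We have $o\notin C$, and $Q_P$ is smooth at $o$.
2. The point $o=p$ is a smooth point of $C$ lying on no line of $C$, and $P\ne q$.
3. The point $o\neq p$ is a smooth point of $C$, and the line $op$ is not contained in $C$. If a line of $C$ passes through $o$, it contains two distinct singular points of $C$.
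4. The point $o\ne p$ is a node of $C$, the line $op$ is not contained in $C$, and $Q_P$ is smooth at $o$.

In each case $X$ is smooth at $P$.

**Proposition 4.1.** *In cases 1–4, $\theta_P(R)$ is at most $863/8$, $105$, $106$ and $102$ respectively. Hence $\delta_P(X_\Lambda)\ge896/863$ at every ordinary point.*

### 4.1. Case 1: points off the curve

Take a general plane $H$ through $o$. It misses $p$, and $Q_P\cap H$ is a smooth conic. By Bertini's theorem, $C\cap H$ has length at most 2 at each point.

Choose coordinates with $H=\{w=0\}$ and $o=[0:0:1:0]$, and set $z=1$. We may assume that $\Lambda|_H$ is spanned by
$$\gamma=Q_P|_H=y+\gamma_2(x,y),\qquad \gamma_0=1+\ell(x,y)+g(x,y).$$
Here $\ell$ is a linear form, $\gamma_2$ and $g$ are quadratic forms, and $y\nmid\gamma_2$. Put
$$M(a,b)=\langle\gamma_0,\gamma\rangle^a\cdot\mathbb C[x,y]_{\le b}.$$

By (2.2), $R_m$ contains
$$\Lambda^mw^{um}\,\mathbb C[x,y,z]_{(2-u)m}\qquad(0\le u\le1)$$
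and
$$\Lambda^{(2-u)m}(w\Phi)^{(u-1)m}w^m\,\mathbb C[x,y,z]_{(3-2u)m}\qquad(1\le u\le\tfrac32).$$
So the piece of $\mathrm{gr}_HR$ of order $um$ contains $\Phi^{(u-1)_+m}M(\alpha m,\beta m)$, where
$$(\alpha,\beta)=\begin{cases}(1,\,2-u)&0\le u\le 1,\\(2-u,\,3-2u)&1\le u\le \frac32.\end{cases}$$
Let $\mathcal M$ be the system on $H$ formed by the spaces $M(\alpha m,\beta m)$.

Now blow up $o\in H$. The graded pieces along the exceptional curve are the spaces of initial forms at $o$. We have the following initial forms.

- $M(0,1)$ gives all forms of degree at most 1.
- $M(1,0)$ gives $1$ and $y$.
- $M(1,1)$ gives all forms of degree at most 2. For degree 2, use $x\gamma$, $y\gamma$ and $\gamma-y\gamma_0$.
- $M(1,2)$ contains the quartic form
$$\Psi=y^2\gamma_0+(\gamma_2-y-\ell y)\gamma=\gamma_2^2-\ell y\gamma_2+gy^2 .$$

Under the parametrisation $[xy:y^2:-\gamma_2]$ of the conic $\{\gamma=0\}$, the divisor of $\Psi$ is $C\cap H$. So the roots of $\Psi$ have multiplicity at most 2. Also $y\nmid\Psi$.

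**Claim.** *Let $a,b,d$ be integers with $0\le b\le2a$ and $0\le d\le a+\frac32b$. Put*
$$j=(d-2b)_+,\qquad k=(d-a-b)_+,\qquad\varphi=d-j-4k.$$
*Then $\varphi\geq 0$, and the initial forms of $M(a,b)$ of degree $d$ include $y^j\Psi^k\,\mathbb C[x,y]_\varphi$.*

*Proof.* As a function of $d$, $\varphi$ is concave and vanishes at $0$ and at $a+\frac32b$. So $\varphi\ge0$.

Put $a'=a-j-k$ and $b'=b-2k$. The definitions give $\varphi\le2b'$ and $\varphi\le a'+b'$. In particular $b'\ge0$. If $j>0$, then $\varphi=2b'$, so $a'\ge b'\geq 0$. If $j=0$, then $a'\ge a-b/2\ge0$.

By the first three items above, $M(a',b')$ gives all forms of degree at most $b'+\min\{a',b'\}$, hence all forms of degree $\varphi$. Multiply by $\gamma^j\Psi^k$. ∎

We now divide by $m$, replacing $(a,b)$ by $(\alpha,\beta)$. Integration over $0\le d\le\alpha+\frac32\beta$ gives
$$\int\varphi=\tfrac12(\beta^2+4\alpha\beta),\qquad \int d\cdot\varphi=\alpha^2\beta+\tfrac52\alpha\beta^2+\tfrac14\beta^3 .$$
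Integrating the first expression over $u$ gives $\frac{25}6+\frac12=\frac{14}3$. Thus the dimension count applies at both steps. Here $\langle h\rangle=24\iint h\varphi$, and
$$\langle u\rangle=\tfrac{227}4,\qquad\langle(u-1)_+\rangle=\tfrac74,\qquad\langle d\rangle=\tfrac{397}2+\tfrac{55}4=\tfrac{849}4 .$$

For $u\le1$ we have $j\le k$. For $u\ge1$, integration over $d$ gives
$$\int k\varphi=\tfrac1{12}\beta^3,\qquad \int(j-k)\varphi=\tfrac14\beta(1-\beta).$$
So the range $u\geq 1$ contributes $\frac14$ to $\langle k\rangle$ and $\frac12$ to $\langle j-k\rangle$. It follows that $\langle j\rangle\le3\langle k\rangle$.

At any point of $\mathbb P^1$, the average order of vanishing of a basis of $\mathbb C[x,y]_\varphi$ is at most $\varphi/2$. Since $y$ and $\Psi$ have no common root, $\theta$ of the graded system on the exceptional curve is at most
$$\tfrac12\langle\varphi\rangle+\max\{\langle j\rangle,2\langle k\rangle\}\le\tfrac12\langle\varphi+j+4k\rangle=\tfrac{849}8 .$$
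By Lemma 3.1(b), $\theta_o(\mathcal M)\le849/8$.

The pair $(H,\{\Phi=0\})$ is lc at $o$, so the powers of $\Phi$ add at most $7/4$. Lemma 3.1(a) now gives
$$\theta_P(R)\le\max\left\{\tfrac{227}4,\ \tfrac{849}8+\tfrac74\right\}=\tfrac{863}8 .$$

### 4.2. Case 2: points over $p$

Choose coordinates with $Q_1=xw+g_1$ and $Q_P=Q_2=yw+g_2$. The surface over $p$ is
$$E=\{sx+ty=0\}\subset\mathbb P^1\times\mathbb P^2 .$$
It is the blow-up of $\mathbb P^2$ at $[0:0:1]$. Its toric curves are the exceptional curve $\Gamma$ and the strict transforms $B_x,B_y,B_z$ of the coordinate lines. We have $P\in B_y$.

The strict transform of $\Sigma$ is $G=\{sg_1+tg_2=0\}$, and $G\cap\Gamma=\{q\}$. Since $Q_2$ is irreducible, $B_y\not\subset G$. Moreover $G\cdot B_y=2$.

If $f\in R_m$ has multiplicity $(2+u)m$ at $p$, then it has order $um$ along $E$. Its leading term along $E$ cuts out the total transform of its tangent cone, minus $m\Gamma$.

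By (2.2), $\Phi\cdot\langle x,y,z\rangle\subset R_1$. Taking products of these sections with elements of $\Lambda\Pi$, we obtain the tangent cones
$$\Phi^{(u-1)_+}x^iy^jz^k,\qquad i+j+k=d,\quad i+j\ge\nu,$$
where
$$(d,\nu)=\begin{cases}(2+u,\,1)&0\le u\le1,\\(5-2u,\,2-u)&1\le u\le2.\end{cases}$$
For fixed $u$, the polygon of exponents has area $(d^2-\nu^2)/2$. The integral of $i$, or of $j$, over it is $(d^3-\nu^3)/6$. The total volume is $\frac83+2=\frac{14}3$, and
$$\langle u\rangle=102,\qquad\kappa=\langle(u-1)_+\rangle=17,\qquad b(B_x)=b(B_y)=100 .$$
Since $d=2+u-3(u-1)_+$ and $\nu=1-(u-1)_+$, we get
$$b(B_z)=\langle d\rangle-200=75,\qquad b(\Gamma)=200-\langle\nu\rangle=105 .$$

Apply Lemma 3.2 with $B=B_y$. If $P\in\Gamma$, then $P\notin G$, and (3.2) gives the bound $105$.

Suppose that $P\notin\Gamma$. Both $(E,G)$ and $(E,B_y+\frac12G)$ are lc at $P$. Up to its error term, the right side of (3.1) is
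$$75A_E(v)+25\left(v(B_y)+\tfrac12v(G)\right)+\tfrac92v(G)\le\tfrac{209}2A_E(v).$$

Lemma 3.1(a) gives $\theta_P(R)\le\max\{102,105\}=105$.

### 4.3. Case 3: points over other smooth points of $C$

The tangent line $T_oC$ is not the line $op$, since otherwise every quadric of $\Lambda$ would contain $op$. Choose coordinates with $o=[0:0:1:0]$ and $T_oC=\{x=w=0\}$. Then we may take
$$Q_1=xz+h_1(x,y,w),\qquad Q_2=wz+h_2(x,y,w),\qquad h_i(0,0,1)=0 .$$
After adding a multiple of $x$ to $w$, we may assume that $Q_P$ is $Q_1$ or $Q_2$. Put
$$\Phi_o=xh_2-wh_1=xQ_2-wQ_1 .$$
Then $x\Phi_o$ and $y\Phi_o$ lie in $R_1$.

Blow up the fibre of $X$ over $o$. The exceptional divisor is
$$F=\{sx+tw=0\}\subset\mathbb P^1\times\mathbb P^2_{x,y,w},$$
the blow-up of $\mathbb P^2$ at $[0:1:0]$. Denote its toric curves by $\Gamma,B_x,B_y,B_w$, as before. The total transform of $\{\Phi_o=0\}$ is $\Gamma+G$, where $G=\{sh_1+th_2=0\}$.

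If $f\in R_m$ has multiplicity $(1+u)m$ at $o$, then it has order $um$ along $F$. Its leading term cuts out the total transform of its tangent cone, minus $m\Gamma$.

The initial forms of $\Lambda^m$ at $o$ include $\mathbb C[x,w]_m$. Multiplying by the monomials of $\Pi^m$, we obtain for $0\le u\le2$ the tangent cones
$$x^iy^jw^k,\qquad i+j+k=1+u,\quad j\le u,\quad k\le2 .$$
Now multiply those with $u=2$ by products of $x\Phi_o$ and $y\Phi_o$. For $u=3-r$ with $0\le r\le1$, we obtain
$$\Phi_o^{1-r}x^iy^jw^k,\qquad i+j+k=1+2r,\quad j\le1+r,\quad k\le2r .$$
The contributions of the three ranges of $u$ are as follows.

| range of $u$ | area of the polygon | $\langle1\rangle$ | $\langle u\rangle$ | $\langle j\rangle$ | $\langle k\rangle$ |
|---|---|---|---|---|---|
| $[0,1]$ | $u+u^2/2$ | 16 | 11 | 5 | 11 |
| $[1,2]$ | $2u-1/2$ | 60 | 94 | 42 | 52 |
| $[2,3]$ | $2r+3r^2/2$ | 36 | 83 | 28 | 23 |
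| total | | 112 | 188 | 75 | 86 |

So the dimension count applies, and $\kappa=\langle(u-2)_+\rangle=83-72=11$. Since $\langle i+j+k\rangle=112+188-33=267$, we get
$$b(B_x)=106,\qquad b(B_y)=75,\qquad b(B_w)=86,$$
$$b(\Gamma)=106+86-(112-11)=91 .$$
We apply (3.2) at every point of the fibre of $F$ over $P$.

*Suppose that $Q_P=Q_1$.* The fibre is $B_x$. It is not contained in $G$, because $Q_1$ is irreducible. We have $G\cdot B_x=2$, and $G$ passes through $B_x\cap B_y$. So the local intersection number at $B_x\cap\Gamma$ is at most 1. With $B=B_x$, we obtain the bound
$$\max\{106,\ 91+11,\ 75+22\}=106 .$$

*Suppose that $Q_P=Q_2$.* The fibre is $B_w$, and again $B_w\not\subset G$. Away from $\Gamma$, take $B=B_w$ to obtain the bound $\max\{86,\,75+22\}=97$. At $B_w\cap\Gamma$, take $B=\Gamma$ and $B'=B_w$. There are two possibilities.

- If $T_oC\not\subset C$, then $\Gamma\not\subset G$ and $G\cdot\Gamma=1$. The bound is $\max\{91,\,86+11\}=97$.
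- If $T_oC\subset C$, write $h_i=y\lambda_i(x,w)+h_i'(x,w)$, and let $N$ be the matrix of the linear map $(\lambda_1,\lambda_2)$. The singular points of $C$ on the line $T_oC$ are given by $\det(z\,\mathrm{Id}+yN)=0$. By hypothesis, $N$ has distinct eigenvalues. So the tangent cone $x\lambda_2-w\lambda_1$ of $\Phi_o$ at $[0:1:0]$ has distinct roots. Hence $G=\Gamma+G'$ with $G'$ transverse to $\Gamma$, and the bound is $\max\{91+11,\,86+11\}=102$.

Lemma 3.1(b) gives $\theta_P(R)\le\max\{188/2,\,106\}=106$.

### 4.4. Case 4: smooth points over a node

Exactly one member $Q_0$ of $\Lambda$ is singular at $o$, and all other members have the same tangent plane there. This plane misses $p$, since otherwise the line $op$ would lie in every member. So we can choose coordinates with $o=[0:0:1:0]$ and
$$Q_0=xy+w\lambda(x,y),\qquad Q_P=wz+g(x,y)+w\lambda'(x,y),\tag{4.1}$$
where $\lambda,\lambda'$ are linear and $g$ is quadratic.

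Set $z=1$. Near $P$, the threefold $X$ is given by $Q_P=\tau Q_0$, that is,
$$w\,(1+\lambda'-\tau\lambda)=\gamma,\qquad\text{where }\gamma=\tau xy-g(x,y).$$
Thus $(\tau,x,y)$ are local coordinates at $P$. Blow up the curve $\{x=y=0\}$. The exceptional divisor is $F=\mathbb A^1_\tau\times\mathbb P^1_{x,y}$, and the leading term of $w$ along $F$ is $\gamma$.

Let $G=\{\gamma=0\}\subset F$. It is smooth where $xy\neq0$. If it meets $\{x=0\}$, then in the chart $y=1$ its equation has the form $x(\tau-c_1-c_2x)$. The same holds with $x$ and $y$ exchanged. Hence $(F,G)$ is lc.

The local equations of sections of $mL$ are spanned by the monomials $\tau^ix^ay^bw^l$ with $i\le m$, $l\le m$ and $a+b+l\le2m$. Divide exponents by $m$. In order $u$, we obtain the leading terms
$$\tau^ix^ay^b\gamma^l,\qquad a+b+2l=u,\quad i\le1,\quad (u-2)_+\le l\le1 .$$
For integers $0\le2n\le d$, we have
$$\sum_{l\le n}\gamma^l\,\mathbb C[x,y]_{d-2l}=\sum_{l\le n}(\tau xy)^l\,\mathbb C[x,y]_{d-2l}.$$
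So these leading terms span the same space as
$$\gamma^{(u-2)_+}\tau^ix^ay^b,\qquad a+b=d,\quad i\le1+\min\{a,b,n\},$$
where
$$(d,n)=\begin{cases}(u,\,u/2)&0\le u\le2,\\(4-u,\,3-u)&2\le u\le3.\end{cases}$$
The polygons have areas $u+u^2/4$ and $7-2u$ respectively, so the total volume is $\frac83+2=\frac{14}3$. We find
$$\langle u\rangle=204,\qquad\kappa=\langle(u-2)_+\rangle=20,\qquad\langle a\rangle=\langle b\rangle=82,\qquad\langle i\rangle=44+33=77 .$$
Apply (3.1) with $B=\{\tau=0\}$. Since $v(G)\le A_F(v)$, it gives the bound $82+20=102$. By Lemma 3.1(b), $\theta_P(R)\le\max\{204/2,\,102\}=102$.

This proves Proposition 4.1. ∎

## 5. The remaining points

From now on $(C,p)$ is stable and $X=X(C,p)$. By §2, the three standing assumptions of §4 hold at every point of $X$. So a point $P$ that is not ordinary is one of the following:

- a *vertex*, where $o\notin C$ and $Q_P$ is singular at $o$;
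- a *node*, where $o$ is a node of $C$ and $Q_P$ is singular at $o$;
- the point $q$.

### 5.1. Normal forms

In each case take $Q_2=Q_P$, so that $s=0$ at $P$.

At a vertex, choose coordinates with $o=[0:0:1:0]$, $Q_2=wx+y^2$ and $Q_1(0,0,1,0)=1$.

At a node, use the coordinates of (4.1). The singular quadric is irreducible, so both coefficients of $\lambda$ are nonzero. After rescaling, $Q_2=xy+w(x+y)$, and $Q_1-wz$ is a quadratic form in $x,y,w$.

In both of these cases, $P$ is the origin of the chart $t=z=e=1$ of $Y$, with coordinates $(s,x,y,w)$.

At $q$, choose coordinates with
$$Q_1=xw+g_1,\quad g_1(0,0,1)=-1,\qquad Q_2=yw-a_1xz-a_2x^2+y\,\ell(x,y,z).$$
Since $Q_2$ is irreducible, $(a_1,a_2)\ne(0,0)$. In the chart $w=1$, the function $z$ is a local parameter on $C$ at $p$, and $x=z^2+\cdots$. The function $y$ has order 3 if $a_1\neq0$, and order 4 if $a_1=0$. So $p$ is a hyperflex exactly when $a_1=0$.

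After rescaling, either $a_1=1$ or $(a_1,a_2)=(0,1)$. The point $q$ is the origin of the chart $t=z=w=1$ of $Y$, with coordinates $(s,x,y,e)$.

Give the four coordinates the weights $\omega$ in the table below. The part of lowest weight of the equation of $X$ is then $f_0$, and we denote its weight by $n$. It is the equation, in this chart, of $X_0=X_{\Lambda_0}$ for the admissible pencil $\Lambda_0$ shown.

| point $P$ | $\omega$ | $f_0$ | $n$ | generators of $\Lambda_0$ |
|---|---|---|---|---|
| vertex | $(2,1,1,1)$ | $s+wx+y^2$ | 2 | $z^2,\ \ wx+y^2$ |
| node | $(1,1,1,1)$ | $sw+xy+w(x+y)$ | 2 | $wz,\ \ xy+w(x+y)$ |
| $q$, no hyperflex | $(1,1,2,1)$ | $s(x-e)+y-ex$ | 2 | $xw-z^2,\ \ yw-xz$ |
| $q$, hyperflex | $(2,1,3,1)$ | $s(x-e)+y-ex^2$ | 3 | $xw-z^2,\ \ yw-x^2$ |

Let $U=\{f_0=0\}\subset\mathbb A^4$. It is a dense open subset of $X_0$.

**Lemma 5.1.** *Every point of $U\setminus\{0\}$ is an ordinary point of $X_0$.*

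*Proof.* Let $C_0$ and $\Sigma_0$ be the base curve and the plane cubic of $\Lambda_0$.

*Vertex.* The curve $C_0$ is a double conic in $\{z=0\}$, and $U$ maps isomorphically onto $\{z\ne0\}\subset\mathbb P^3$. The quadric $sz^2+wx+y^2$ is smooth for $s\ne0$. For $s=0$ it is irreducible and singular only at the image of the origin. The cubic $\Sigma_0=\{xz^2=0\}$ is smooth where $z\ne0$. So case 1 applies.

*Node.* The curve $C_0$ is the nodal union of the lines $\{w=x=0\}$ and $\{w=y=0\}$ with a smooth conic in $\{z=0\}$. Each line misses $p$ and contains two nodes of $C_0$. The image of $U$ lies in $\{z\ne0\}$. The quadric $w(sz+x+y)+xy$ is smooth for $s\ne0$. For $s=0$ it is irreducible and singular only at $[0:0:1:0]$. Finally, $\Sigma_0=\{xyz=0\}$. So one of cases 1, 3, 4 applies.

*The point $q$.* The curve $C_0$ is either the union of a twisted cubic and the line $\{z=w=0\}$, or an integral quartic. The image of $U$ lies in $\{w\ne0\}$. There $C_0$ is the smooth curve $(z^2,z^3,z)$ or $(z^2,z^4,z)$ respectively.

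All members of $\Lambda_0$ with $t\ne0$ are smooth, except for $yw-x^2$ in the hyperflex case. That quadric is irreducible and smooth where $w\ne0$. The cubic $\Sigma_0$ is $\{z(yz-x^2)=0\}$ or $\{yz^2=x^3\}$, and both are smooth where $z\neq0$. The origin of $U$ is the point $q$ of $X_0$. So one of cases 1, 2, 3 applies. ∎

### 5.2. The weighted blow-ups

Let $\mu\colon\tilde X\to X$ be the blow-up of $P$ with weights $\omega$, and let $F=(U\setminus\{0\})/\mathbb G_m$ be its exceptional divisor.

At a node, $f_0$ is a nondegenerate quadratic form and $\mu$ is the blow-up of an ordinary double point. In the other cases, the equation of $X$ eliminates $s$ (at a vertex) or $y$ (at $q$). Then $\mu$ is the blow-up of a smooth point with weights $(1,1,1)$ or $(2,1,1)$.

In all cases, $(\tilde X,F)$ is plt near $F$ and $(K_{\tilde X}+F)|_F=K_F$. Moreover, a pair $(F,D)$ is lc if and only if its pull-back to $U\setminus\{0\}$ is lc. Indeed, $U\setminus\{0\}\to F$ is a $\mathbb G_m$-bundle, except over the vertex of $\mathbb P(1,1,2)$. There it becomes one on the quasi-étale chart $\mathbb A^2\to\mathbb A^2/\{\pm1\}$.

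For $P=q$, the affine coordinates of $\mathbb P^3$ at $p$ are $(ex,ey,e)$. They have weights $(2,3,1)$ or $(2,4,1)$, and they are algebraically independent on $U$. Hence $\mathrm{ord}_F=v_p$.

**Lemma 5.2.** *The space of initial forms of $H^0(X,mL)$ with respect to $\mathrm{ord}_F$ is $H^0(X_0,mL)\subset\mathbb C[U]$. The invariants of $F$ are as follows.*

| point $P$ | $F$ | $A_X(F)$ | $112\,S_X(F)$ | $\rho:=112\,S_X(F)/A_X(F)$ |
|---|---|---|---|---|
| vertex | $\mathbb P^2$ | 3 | 289 | $289/3$ |
| node | $\mathbb P^1\times\mathbb P^1$ | 2 | 219 | $219/2$ |
| $q$, no hyperflex | $\mathbb P^2$ | 3 | 324 | $108$ |
| $q$, hyperflex | $\mathbb P(1,1,2)$ | 4 | 441 | $441/4$ |

*Proof.* The graded ring of $\mathcal O_{X,P}$ is the domain $\mathbb C[U]$. Choose $N_m$ monomials in $H^0(Y,mL)$ that restrict to a basis of $H^0(X_0,mL)$. They are linearly independent in $\mathbb C[U]$. So their restrictions to $X$ have linearly independent initial forms, and form a basis of $H^0(X,mL)$. This proves the first assertion.

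The values of $A_X(F)$ follow from the description of $\mu$. It remains to compute $S_X(F)$.

A monomial in $H^0(Y,mL)$ has degree $rm$ in $x,y,z$, with $1\le r\le2$. Its exponents of $w$ and $e$ are $(2-r)m$ and $(r-1)m$. The limiting density of $r$ is proportional to $r^2$, so its mean is $45/28$. The mean exponents of $s,x,y,w,e$, divided by $m$, therefore tend to
$$\tfrac12,\quad\tfrac{15}{28},\quad\tfrac{15}{28},\quad\tfrac{11}{28},\quad\tfrac{17}{28}.$$

Give weight 0 to the coordinates that were set equal to 1, and let $\bar\omega$ be the pairing of $\omega$ with these means. The total weight of $H^0(Y,mL)$ is a polynomial $W(m)=\frac76\bar\omega m^5+O(m^4)$. By (2.1), the total weight of $H^0(X_0,mL)$ is
$$W(m)-W(m-1)-n\,h^0(Y,(m-1)L)=\tfrac76(5\bar\omega-n)m^4+O(m^3).$$
Dividing by $mN_m$ and passing to the limit gives
$$112\,S_X(F)=70\omega_s+75\omega_x+75\omega_y+55\omega_w+85\omega_e-28n .$$
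This yields the table. ∎

The values $289/112$ and $441/112=63/16$ agree with those obtained in [F, §§8–9] by explicit birational geometry.

### 5.3. The main inequality

**Proposition 5.3.** *For every valuation $v$ whose centre on $X$ contains $P$,*
$$112\,S_X(v)\le\rho\,A_X(F)\,v(F)+\tfrac{863}8\bigl(A_X(v)-A_X(F)\,v(F)\bigr).\tag{5.1}$$
*The last bracket is nonnegative, and it vanishes only if $v$ is a multiple of $\mathrm{ord}_F$.*

*Proof.* The bracket is the log discrepancy of $v$ with respect to the plt pair $(\tilde X,F)$. This gives the last assertion.

Let $S_m(v)$ be the maximum of $v(D)$ over all basis type divisors $D=\frac1{mN_m}\sum_i\mathrm{div}(f_i)$, where $(f_i)$ is a basis of the sections of $mL$. We use the following result of Blum and Jonsson [BJ, Lemma 2.9 and Corollary 2.10]. For a big line bundle on a normal projective variety, $S_m\to S$ for each linearly bounded filtration. Moreover, for each $\varepsilon>0$ there is an $m_0$ such that $S_m\le(1+\varepsilon)S$ for all $m\ge m_0$ and all such filtrations.

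Fix $c>863/896$ and apply this result to $(X_0,L)$. By Proposition 4.1 and Lemma 5.1, for all large $m$ and every basis type divisor $D_0$ on $X_0$, the pair $(X_0,D_0/c)$ is lc on $U\setminus\{0\}$.

Choose a basis of $H^0(X,mL)$ compatible with both $v$ and $\mathrm{ord}_F$. Its basis type divisor $D$ satisfies
$$v(D)=S_m(v),\qquad\mu^*D=S_m(F)\,F+\tilde D,$$
where $\tilde D$ is effective and does not contain $F$.

By Lemma 5.2, the initial forms of this basis are a basis of $H^0(X_0,mL)$. On $U\setminus\{0\}$, the corresponding divisor $D_0$ is the pull-back of $\tilde D|_F$. Hence $(F,\tilde D|_F/c)$ is lc. By inversion of adjunction, $(\tilde X,F+\tilde D/c)$ is lc near $F$.

The centre of $v$ on $\tilde X$ meets $F$, so
$$S_m(v)\le S_m(F)\,v(F)+c\,\bigl(A_X(v)-A_X(F)\,v(F)\bigr).$$
Let $m\to\infty$, and then let $c\to863/896$. ∎

## 6. Proofs of the theorems

*Proof of Theorem B.* At an ordinary point, $\delta_P(X)\ge896/863$ by Proposition 4.1. At a vertex, $\rho=289/3<863/8$, so (5.1) gives the same bound. This proves part 3.

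At a node or at $q$, the number $\rho$ is $219/2$, $108$ or $441/4$. Each of these exceeds $863/8$. So (5.1) gives
$$112\,S_X(v)\le\rho\,A_X(v),$$
and equality holds exactly when $v$ is a multiple of $\mathrm{ord}_F$. Thus $\delta_P(X)=112/\rho$, which is $224/219$, $28/27$ or $64/63$ respectively. This proves parts 1 and 2. ∎

*Proof of Theorem A.* We have $\delta(X)=\inf_P\delta_P(X)$ and
$$\frac{64}{63}<\frac{224}{219}<\frac{28}{27}<\frac{896}{863}.$$
So Theorem B gives the value of $\delta(X)$. A valuation computing $\delta(X)$ also computes $\delta_P(X)=\delta(X)$ at every point $P$ of its centre. The uniqueness statements in Theorem B therefore give the list of minimisers. ∎

## References

[AZ] H. Abban and Z. Zhuang, *K-stability of Fano varieties via admissible flags*, Forum Math. Pi 10 (2022). arXiv:2003.13788.

[BJ] H. Blum and M. Jonsson, *Thresholds, valuations, and K-stability*, Adv. Math. 365 (2020). arXiv:1706.04548.

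[CKSZ] I. Cheltsov, A.-S. Kaloghiros, R. Śmiech and J. Zhao, *Degenerations of elliptic quartics and K-moduli of Fano threefolds*, arXiv:2608.30855 (2026).

[F] K. Fujita, *On K-stability for Fano threefolds of rank 3 and degree 28*, Int. Math. Res. Not. (2023). arXiv:2107.04820.

[FO] K. Fujita and Y. Odaka, *On the K-stability of Fano varieties and anticanonical divisors*, Tohoku Math. J. 70 (2018), 511–521.

[K] M. Kawakita, *Inversion of adjunction on log canonicity*, Invent. Math. 167 (2007), 129–133.

[LXZ] Y. Liu, C. Xu and Z. Zhuang, *Finite generation for valuations computing stability thresholds and applications to K-stability*, Ann. of Math. 196 (2022), 507–566.
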